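\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gs}{\mathfrak{g}_{ss}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\kk}{{\bf k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\frac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of tame Jordan algebras of Clifford type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashuba and Serganova classified the unital Jordan algebras $J$ whose semisimple part is of Clifford type and whose category of unital bimodules is tame. We give a simpler proof of their theorem. One quadratic inequality between tensor product multiplicities excludes all the wild cases. In the remaining cases the radical of the Tits-Kantor-Koecher algebra of $J$ is abelian, and this forces every bimodule to come from a module over a clannish algebra.
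\end{abstract}

\maketitle

\section{Introduction}

The construction of Tits, Kantor and Koecher \cite{Tits,Kantor,Koecher} embeds a unital Jordan algebra $J$ in a graded Lie algebra $\g=Lie(J)$, so that weights and tensor products become available for the study of $J$-bimodules. Our aim is to simplify one of its applications, the classification of tame Jordan algebras of Clifford type.

We work over an algebraically closed field $\kk$ of characteristic zero, and our Jordan algebras, Lie algebras and modules are finite-dimensional. By a \emph{$J$-module} we mean a Jordan bimodule on which the unit of $J$ acts as the identity. We call $J$ \emph{tame} if, for every $d$, the indecomposable $J$-modules of dimension $d$ occur, up to isomorphism, in finitely many families of $J$-modules parametrized by the affine line. Constant families are allowed, so finite type counts as tame. By Drozd's theorem \cite{Drozd}, an algebra that is not tame is wild.

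Jacobson described the modules over semisimple Jordan algebras \cite{Jac}. The representation type of one-sided modules was studied in \cite{KOSh} for algebras of matrix type with square-zero radical, and the quivers with relations of one-sided modules were found in \cite{KS2} for all algebras with square-zero radical. For unital bimodules, Kashuba and Serganova \cite[Theorem 9.1]{KS} determined all tame $J$ such that $J/\rad J$ is a sum of algebras of bilinear forms of sufficiently large rank. Their proof lists the possible Ext quivers and computes the radical layers of the indecomposable projectives, for abelian and for non-abelian radicals. It then applies several criteria for the representation type, including Br\"ustle's theorem on tree algebras \cite{Bru} and Han's classification of two-point algebras \cite{Han}.

We prove the same classification, Theorem \ref{main}, without computing projective modules or complete sets of relations. Necessity follows from a single inequality, Proposition \ref{tits}, which applies equally to abelian and non-abelian radicals. For sufficiency we need only a few quadratic relations and one general result, Crawley-Boevey's theorem that clannish algebras are tame \cite{CB}. The presentations of the enveloping algebras obtained in \cite{KS} are not needed, and we do not recover them.

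No result of \cite{KS} is assumed, but several ideas come from that paper: the functor $Jor$ and the role of central extensions, the quiver of a Lie algebra with abelian radical, the use of exterior multiplications and contractions, and the double grading in the mixed case. The vanishing used in Section \ref{sums} also appears in \cite{KS,KS2}. Our inequality adapts the dimension count of Tits and de la Pe\~na \cite{dlP} to graded modules, in the spirit of covering theory \cite{DS}. The clannish algebras that occur are close to the skewed-gentle algebras of \cite{GP}, and the splitting of vertices in Section \ref{mixed} is the separation of nodes of \cite{MV}.

Sections 2 and 3 contain the preliminaries. In Section 4 we prove the inequality and use it to determine $\g$ modulo the commutator of its radical. In Section 5 we show that the resulting algebras are tame, and in Section 6 we exclude non-abelian radicals. The classification follows in Section 7. The two results on associative algebras that we use are stated in the Appendix.

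\section{The Tits-Kantor-Koecher construction and the functor $Jor$}

In Tits' form, $\g=Lie(J)=(\sll_2\otimes J)\oplus[L_J,L_J]$, where $L_x$ is the multiplication by $x$ and $[L_J,L_J]$ is the algebra of inner derivations. We use the following classical properties, see \cite{Tits,Koecher} and \cite[Ch.~VIII]{Jac}. Our grading is opposite to that of \cite{KS}.

\begin{enumerate}
\item[(T1)] The algebra $\g$ contains elements $e,h,f$ with $[f,e]=h$, $[h,e]=e$, $[h,f]=-f$, and it is the sum of the $h$-eigenspaces $\g_{-1},\g_0,\g_1$. We have $\g_1=J$ and $x\circ y=[[f,x],y]$. The subspace $[f,J]$ generates $\g_0$, and $\g_{\pm1}$ generate $\g$. Conversely, in any Lie algebra with such a triple and grading, the same formula makes the component of degree $1$ a Jordan algebra with unit $e$.
\item[(T2)] If $J$ is a subalgebra of $J'$ with the same unit, then the subalgebra $(\sll_2\otimes J)\oplus[L_J,L_J]$ of $Lie(J')$ is a central extension of $Lie(J)$. The kernel consists of the derivations that vanish on $J$.
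\item[(T3)] The quotient of $\g$ by its radical $\rr$ is $Lie(J/\rad J)$.
\end{enumerate}

Fix a Levi subalgebra $\gs$ containing $e,h,f$. Put $\rr^2=[\rr,\rr]$, $\rr^3=[\rr,\rr^2]$ and $R=\rr/\rr^2$. By (T1), $\g$ is perfect. Hence $\rr$ is nilpotent, it acts by zero on simple modules, and $R$ has no $\gs$-invariants.

For a module $M$ over $\g$ or $\gs$ we denote the $h$-eigenspaces by $M_i$. We call $M$ \emph{short} if $M=M_{-1}\oplus M_0\oplus M_1$. A short $\gs$-module with $M_1=0$ is trivial. If $M$ is a short $\g$-module, then (T1), applied to $\g\ltimes M$, shows that $M_1$ is a $J$-module under $x\cdot m=[f,x]m$. We denote it by $Jor(M)$.

\begin{lem}\label{jor}
(a) The functor $Jor$ is fully faithful on short $\g$-modules without $\gs$-invariants.

(b) If $\rr^2=0$ and $\Lambda^2R$ has no $\gs$-invariants, then every $J$-module is of the form $Jor(M)$.
\end{lem}

\begin{proof}
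(a) Let $D\subset M_1\oplus M'_1$ be the graph of a homomorphism $Jor(M)\to Jor(M')$. It is stable under $\g_0$ and killed by $\g_1$, so the submodule $\tilde D=U(\g)D$ has $\tilde D_1=D$. The kernel and cokernel of $\tilde D\to M$ vanish in degree $1$. They are therefore trivial over $\gs$, and hence zero. Thus $\tilde D$ is the graph of a homomorphism $M\to M'$ extending the given one. The extension is unique because $M_1$ generates $M$.

(b) Given a $J$-module $N$, let $\mathfrak a\subset Lie(J\oplus N)$ be the central extension of $\g$ provided by (T2). Lift $\gs$ to $\mathfrak a$, and then lift $R$ equivariantly. The bracket on the lift of $R$ is an invariant map from $\Lambda^2R$ to the centre, so it is zero. Thus $\g$ lifts to $\mathfrak a$. The lift is the identity on $\g_{\pm1}=[h,\g_{\pm1}]$, so we may take $M=Lie(J\oplus N)/\mathfrak a$.
\end{proof}

\section{Short modules in the case of Jordan algebras of bilinear form}

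From now on $J/\rad J$ is a direct sum of algebras $J(E,q)=\kk\oplus E$ of non-degenerate symmetric bilinear forms with $\dim E\geq4$. Then $\gs$ is a direct sum of algebras $\so(V)$ with $n=\dim V=\dim E+3\geq7$, and $h$ acts on each $V$ with eigenvalues $1,0,\dots,0,-1$. Put $m=\lfloor n/2\rfloor$. Over $\so(V)$ we have $\Lambda^rV\simeq\Lambda^{n-r}V$, and $\Lambda^mV=\Lambda^+V\oplus\Lambda^-V$ if $n=2m$. By a \emph{spinor module} we mean the spin module if $n$ is odd, and either half-spin module $\Gamma^\pm$ if $n$ is even.

The largest eigenvalue of $h$ on a simple $\so(V)$-module is the first coordinate of the highest weight. Hence the non-trivial simple short $\gs$-modules are of two kinds:
\begin{itemize}
\item \emph{pure} modules $\Lambda^rV$, $1\leq r<n/2$, and $\Lambda^\pm V$, over one ideal $\so(V)$;
\item \emph{mixed} modules $\Gamma\boxtimes\Delta$, where $\Gamma$ and $\Delta$ are spinor modules over two ideals $\so(V)$ and $\so(W)$.
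\end{itemize}
We write $\langle M,N\rangle=\dim\Hom_{\gs}(M,N)$, and $2M$ for $M\oplus M$, and so on. Put $c(r,a,b)=1$ if
$$(a,b)=(i+j,\ r-i+j)\quad\text{for some } 0\leq i\leq r,\ 0\leq j\leq n-r,$$
and $c(r,a,b)=0$ otherwise.

\begin{lem}\label{mult}
We have $\langle\Lambda^rV\otimes\Lambda^aV,\Lambda^bV\rangle=c(r,a,b)+c(r,a,n-b)$. If $n=2m$, then $\langle\Lambda^\pm V\otimes\Lambda^aV,\Lambda^bV\rangle=c(m,a,b)$, and for even $a$
$$\langle\Lambda^\pm V\otimes\Lambda^aV,\Lambda^\pm V\rangle=1,\qquad\langle\Lambda^\pm V\otimes\Lambda^aV,\Lambda^\mp V\rangle=0.$$
\end{lem}

\begin{proof}
The $O(V)$-invariants in a product of three exterior powers are spanned by complete contractions, and up to sign there is at most one contraction. It is proportional to a component of the Clifford product, which in an orthonormal basis is $e_Se_T=\pm e_{S\triangle T}$. Putting $i=|S\cap T|$ and $j=|T\setminus S|$, we get $\dim\Hom_{O(V)}(\Lambda^rV\otimes\Lambda^aV,\Lambda^bV)=c(r,a,b)$. The first two formulas follow, since $\Lambda^bV\otimes\det=\Lambda^{n-b}V$ and a reflection interchanges $\Lambda^\pm V$.

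The modules $\Lambda^\pm V$ are the eigenspaces in $\Lambda^mV$ of right multiplication by the volume element. So the component $\Lambda^aV\otimes\Lambda^mV\to\Lambda^mV$ of the Clifford product preserves them. For even $a$ it is non-zero on both, and this accounts for $\langle\Lambda^aV\otimes\Lambda^mV,\Lambda^mV\rangle=2$.
\end{proof}

In particular, let $n=8$, so that all modules are self-dual. For pure $\so(V)$-modules $L,L'$ the number $\langle\Lambda^+V\otimes L,L'\rangle$ equals $1$ if
\begin{equation}\label{eight}
L,L'\in\{\Lambda^2V,\Lambda^+V\}\quad\text{or}\quad(L,L')=(V,\Lambda^3V),\ (\Lambda^3V,V),\ (\Lambda^3V,\Lambda^3V),
\end{equation}
and it equals $0$ otherwise.

We also need the products of spinor modules \cite[Table 5]{OV}. For odd $n$ we have $\Gamma\otimes\Gamma^*=\bigoplus_{r=0}^m\Lambda^rV$. For even $n$, the product $\Gamma^\pm\otimes(\Gamma^\pm)^*$ is the sum of the $\Lambda^rV$ with even $r\leq m$, and $\Gamma^\pm\otimes(\Gamma^\mp)^*$ is the sum of those with odd $r\leq m$, where $\Lambda^mV$ is replaced by one of its halves. For $n=8,10$ we have, more precisely,
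\begin{equation}\label{spin}
\begin{array}{c|cccc}
n&(\Gamma^\pm)^*&\Lambda^2\Gamma^\pm&S^2\Gamma^\pm&\Gamma^+\otimes\Gamma^-\\ \hline
8&\Gamma^\pm&\Lambda^2V&\kk\oplus\Lambda^\pm V&V\oplus\Lambda^3V\\
10&\Gamma^\mp&\Lambda^3V&V\oplus\Lambda^\pm V&\kk\oplus\Lambda^2V\oplus\Lambda^4V
\end{array}
\end{equation}
Define $T(\Gamma)$ by $\Gamma\otimes\Gamma^*=\kk\oplus T(\Gamma)$. This module is multiplicity free and contains the adjoint module $\Lambda^2V$. It has two simple summands if $n=8$ or $10$, and at least three otherwise.

\section{Admissible radicals}

\subsection{A quadratic inequality}
Let $K$ be the kernel of the bracket $\Lambda^2R\to\rr^2/\rr^3$. For short $\gs$-modules $M^0,M^1,M^2$ without invariants put
$$\chi(M^0,M^1,M^2)=\sum_{i=0}^2\langle M^i,M^i\rangle-\langle R\otimes M^0,M^1\rangle-\langle R\otimes M^1,M^2\rangle+\langle K\otimes M^0,M^2\rangle .$$
We write $\chi(M^0,M^1)$ when $M^2=0$.

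\begin{prop}\label{tits}
If $J$ is tame, then $\chi(M^0,M^1,M^2)\geq0$.
\end{prop}

\begin{proof}
The Lie algebra $\g/\rr^3=\gs\oplus R\oplus\Lambda^2R/K$ is graded, with these summands in degrees $0,1,2$. To make $M^0\oplus M^1\oplus M^2$ a graded module over it is to give $\gs$-maps $R\otimes M^0\to M^1$ and $R\otimes M^1\to M^2$ whose composite vanishes on $K\otimes M^0$. Such pairs $x$ form a variety $\mathcal X$, which contains $0$ and is defined by $\langle K\otimes M^0,M^2\rangle$ equations. The orbits of $G=\prod_i\operatorname{Aut}_{\gs}(M^i)$ on $\mathcal X$ are the graded isomorphism classes of the corresponding modules $M_x$. Since $\chi\geq\dim G-\dim\mathcal X$, it suffices to prove $\dim\mathcal X\leq\dim G$.

For families $Y_1,\dots,Y_s$ of non-zero $J$-modules consider the constructible set
$$\Omega=\{(x,t_1,\dots,t_s)\in\mathcal X\times\kk^s\mid Jor(M_x)\simeq Y_1(t_1)\oplus\dots\oplus Y_s(t_s)\}.$$
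As $J$ is tame, the projections of finitely many such sets cover $\mathcal X$. Fix $(t_1,\dots,t_s)$. By Lemma \ref{jor}(a), the modules $M_x$ in the corresponding fibre of $\Omega$ are isomorphic and have at least $s$ indecomposable summands. By Theorem \ref{graded}, each of them is a sum of at least $s$ non-zero graded submodules, and its graded indecomposable summands are determined up to shifts. Only finitely many shifts fit into the degrees $0,1,2$. So the fibre is a finite union of $G$-orbits whose stabilizers contain $s$-dimensional tori. Therefore $\dim\Omega\leq s+(\dim G-s)=\dim G$.
\end{proof}

\subsection{The list}
Following \cite{KS}, we call the following Lie algebras with abelian radical {\bf List A}:
\begin{enumerate}
\item $\so(V)\ltimes V$ with $\dim V\geq7$;
\item $\so(V)\ltimes\Lambda^\pm V$ with $\dim V=8$;
\item $(\so(V)\oplus\so(W))\ltimes(\Gamma\boxtimes\Delta)$ with $\dim V,\dim W\in\{8,10\}$, where $\Gamma,\Delta$ are any spinor modules.
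\end{enumerate}
Each of these radicals is orthogonal or is not self-dual, so its exterior square has no invariants. Call a Lie algebra \emph{admissible} if it is a direct sum of algebras from List A and simple orthogonal algebras. If $\g$ is abstractly isomorphic to an admissible algebra, then the summands of $R$ have the above form in the notation of Section 3. Indeed, they are short, $V$ is the only pure module of dimension $n$, and for $n=8$ the only pure modules of dimension $35$ are $\Lambda^\pm V$.

\begin{prop}\label{list}
If $J$ is tame, then $\g/\rr^2$ is admissible.
\end{prop}

\begin{proof}
Let $R'$ be a simple summand of $R$. Replacing $R$ by a summand in the formula for $\chi(M^0,M^1)$ gives an upper bound for it. We combine such bounds with Proposition \ref{tits}.

\emph{Step 1.} Suppose $R'\subset\Lambda^rV$ with $2\leq r\leq n/2$. Put $M=\bigoplus_{a=1}^{n-1}\Lambda^aV$, so that $\langle M,M\rangle=2(n-1)$. Of the $(r+1)(n-r+1)$ pairs $(i,j)$ in the definition of $c$, exactly four give $a$ or $b$ in $\{0,n\}$. Hence
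$$N:=\sum_{a,b=1}^{n-1}c(r,a,b)=(r+1)(n-r+1)-4\geq3n-7.$$
If $r<n/2$, Lemma \ref{mult} gives $\chi(M,M)\leq4(n-1)-2N\leq10-2n<0$. If $R'=\Lambda^\pm V$, it gives $\chi(M,M)\leq4(n-1)-N=8m-(m+1)^2$, which is negative for $m\geq6$. For $m=5$, both $R'\otimes\Lambda^2V$ and $R'\otimes\Lambda^4V$ contain $\Lambda^3V$ and $R'$, and the latter also contains $V$. So
$$\chi(2\Lambda^2V\oplus2\Lambda^4V,\ V\oplus2\Lambda^3V\oplus2R')\leq8+9-18<0.$$
Thus a pure summand of $R$ is as in (1) or (2).

\emph{Step 2.} Suppose $R'=\Gamma\boxtimes\Delta$, and let $T=T(\Gamma)\oplus T(\Delta)$ have $t$ simple summands. Then $\langle R'\otimes T,R'\rangle=t$, and so $\chi(T,2R')\leq t+4-2t$. Hence $t=4$, and $R'$ is as in (3).

\emph{Step 3.} It remains to show that an ideal $\so(V)$ cannot act non-trivially on both summands of a submodule $R'\oplus R''\subset R$ with $R',R''$ simple. If $R'\simeq R''\simeq V$, then $\chi(\Lambda^2V,V\oplus\Lambda^3V)\leq1+2-4<0$. Otherwise we may assume that $R'$ is as in (2) or (3). In case (2) put $M^0=M^1=\Lambda^2V\oplus R'$, and in case (3) put $M^0=T$, $M^1=2R'$. By \eqref{eight} and Step 2,
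$$\langle M^0,M^0\rangle+\langle M^1,M^1\rangle-\langle R'\otimes M^0,M^1\rangle=0.$$
Since $M^0$ contains the adjoint module of $\so(V)$, we have $\langle R''\otimes M^0,R''\rangle\geq1$. So $\chi(M^0,M^1)<0$ if $R''$ occurs in $M^1$, and $\chi(2M^0,2M^1\oplus R'')\leq1-2<0$ if it does not.
\end{proof}

\section{Relations in the case of abelian radical}

In this section $\g=\bigoplus_i\g(i)$ is admissible, and $R(i)$ is the radical of $\g(i)$.

\subsection{The quiver}
Let $Q$ be the quiver whose vertices are the simple short $\gs$-modules, and whose arrows $\alpha:L\to L'$ index a basis $\phi_\alpha$ of $\Hom_{\gs}(R\otimes L,L')$. Let $Q'$ be obtained from $Q$ by deleting the trivial vertex. A short $\g$-module has the form $M=\bigoplus_LL\otimes X_L$, and $x\in R$ acts on it by $\sum_\alpha\phi_\alpha(x)\otimes\alpha$ for unique linear maps $\alpha:X_L\to X_{L'}$. Denote by $X$ the resulting representation of $Q'$. It is nilpotent, since $R$ acts by zero on the composition factors of $M$. It determines $Jor(M)=\bigoplus_LL_1\otimes X_L$.

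Each $\phi_\alpha$ is surjective. Since $R\otimes L$ is generated by $R\otimes L_1$ under $(\gs)_{-1}$, for an arrow of $Q'$ we even have
\begin{equation}\label{top}
\phi_\alpha(R_0)L_1=L'_1.
\end{equation}
All our relations come from the commutativity of $R$, mostly through the following immediate consequence of it.
\begin{enumerate}
\item[(P)] If $\beta\alpha$ is the only path of length two in $Q$ between its ends, and $\phi_\beta(x)\phi_\alpha(y)$ is not symmetric in $x,y\in R$, then $\beta\alpha=0$ on $X$.
\end{enumerate}
The composite $\phi_\beta(x)\phi_\alpha(y)$ is never identically zero, so (P) applies whenever it is skew-symmetric.

A \emph{clannish datum} consists of a finite quiver, a set of vertices called special, and a set $Z$ of paths of length two, subject to two conditions.
\begin{enumerate}
\item[(C1)] At most two arrows begin, and at most two end, at each vertex. For each arrow $\alpha$ there is at most one path $\beta\alpha\notin Z$ and at most one path $\alpha\beta\notin Z$.
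\item[(C2)] At most one arrow begins, and at most one ends, at a special vertex. If both exist, the path they form through this vertex is in $Z$.
\end{enumerate}
A \emph{representation} of the datum is a representation of the quiver on which $Z$ vanishes, together with a decomposition of the space at each special vertex into two summands.

We use two operations on $X$. To \emph{merge} two vertices is to replace them by a special vertex carrying the direct sum of their spaces; their arrows from, or to, a common neighbour become the components of one arrow. If all paths through $L$ vanish, we may \emph{split} $L$ into a sink, carrying the image of the incoming arrows, and a source, carrying a complement to this image.

\begin{prop}\label{clan}
After mergings, splittings and changes of sign of arrows, which depend only on $\g$, every $X$ becomes a representation of one fixed clannish datum.
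\end{prop}

An arrow coming from $R(i)$ preserves the class modulo $\mathbb Z$ of the eigenvalues of the $\g(i)$-component of $h$, and it does not change the tensor factors belonging to the other $\g(j)$. Hence $Q'$ is the disjoint union of the quivers $Q'$ of the algebras $\g(i)$ and of quivers $Q(i,j)$, $i<j$. The vertices of $Q(i,j)$ are the products $A\boxtimes B$ of a spinor module of $\g(i)$ and a spinor module of $\g(j)$. We prove the proposition for each of these quivers in turn. If $\g(i)$ is simple, its quiver has no arrows.

\subsection{The case of simple $\gs$}
Let $R=V$. Denote by $m_v$ and $i_v$ the exterior multiplication and the contraction, and by $*$ the Hodge operator. Up to non-zero scalars, $i_v*=*\,m_v$. By Lemma \ref{mult}, the arrows are given by $m_v:\Lambda^rV\to\Lambda^{r+1}V$ and $i_v:\Lambda^{r+1}V\to\Lambda^rV$ for $r+1<n/2$, together with
\begin{itemize}
\item a loop $*\,m_v$ at $\Lambda^mV$, if $n$ is odd;
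\item arrows $\gamma_\pm:\Lambda^{m-1}V\to\Lambda^\pm V$ and $\delta_\pm:\Lambda^\pm V\to\Lambda^{m-1}V$, given by $\half(1\pm*)m_v$ and $i_v$, if $n$ is even. Here $*$ acts by $\pm1$ on $\Lambda^\pm V$.
\end{itemize}
The maps $m_vm_w$, $i_vi_w$ and $i_v*m_w$ are skew-symmetric in $v,w$. By (P), every path of length two with distinct ends vanishes, except possibly those from $\Lambda^\pm V$ to $\Lambda^\mp V$. For odd $n$ this gives (C1), and no special vertices are needed.

For even $n$, take distinct vectors $v,w$ of an orthonormal basis and a basis monomial $u\in\Lambda^{m-1}V$ involving neither. Then $i_vu$, $i_wu$, $i_vm_wu$ and $i_wm_vu$ are zero, whereas $i_v*m_wu=-i_w*m_vu\neq0$. Applying $vw-wv=0$ to $u\otimes X_{\Lambda^{m-1}V}$, we obtain $\delta_+\gamma_+=\delta_-\gamma_-$. Merge $\Lambda^+V$ with $\Lambda^-V$ and change the sign of $\delta_-$. Then (C1) and (C2) hold.

Now let $n=8$ and $R=\Lambda^+V$; the case of $\Lambda^-V$ is symmetric. The arrows are listed in \eqref{eight}. View $R$ as the space of traceless symmetric operators on $\Gamma^+$, and put $U=\Gamma^+_{1/2}$. Then $R_0=\sll(U)$, and $\Gamma^-_{1/2}\simeq U^*$ over $\so_6=\sll(U)$. By \eqref{spin}, the degree one parts of $\Lambda^2V$ and $\Lambda^+V$ are the summands of $U\otimes U=\Lambda^2U\oplus S^2U$, and those of $V$ and $\Lambda^3V$ are the summands of $U\otimes U^*=\kk\oplus\sll(U)$. All the components of $x\otimes1$ allowed by \eqref{eight} are non-zero, so they give the maps $\phi_\alpha(x)$.

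Consider first $\alpha:V\to\Lambda^3V$, $\beta:\Lambda^3V\to V$ and the loop $\gamma$ at $\Lambda^3V$. In degree one, the composite along $\gamma\alpha$ sends $1$ to the traceless part of $xy$, and the composite along $\beta\gamma$ is proportional to $z\mapsto\tr(xyz)$. Neither is symmetric. So $\gamma\alpha=\beta\gamma=0$ by (P), which gives (C1).

On the other two vertices, $x\in R_0$ acts in degree one by $x^+\otimes a+x^-\otimes b$. Here $x^\pm=x\otimes1\pm1\otimes x$, the map $a$ is the sum of the two loops, and $b$ is the sum of the other two arrows. The part of the commutator of $x$ and $y$ that interchanges the two vertices is
$$[x,y]^-\otimes(ab+ba)+2(x\otimes y-y\otimes x)\otimes(ba-ab)=0.$$
For non-proportional diagonal $x,y$, the operator $x\otimes y-y\otimes x$ is non-zero on both $\Lambda^2U$ and $S^2U$, so $ab=ba$. For $x=E_{12}$ and $y=E_{21}$ the same is true of $[x,y]^-$. Hence $ab=ba=0$, which again gives (C1).

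\subsection{Mixed case}\label{mixed}
Let $R=\Gamma\boxtimes\Delta$ be as in (3). Call a pure vertex \emph{left} or \emph{right} according as it belongs to $\so(V)$ or to $\so(W)$. The arrows at a left vertex $L$ are
$$\begin{array}{lll}
A\boxtimes\Delta^*\to L&\text{if }L\subset\Gamma\otimes A,&\quad\phi(v\otimes w)(a\otimes b)=b(w)\,p_L(v\otimes a),\\[2pt]
L\to A\boxtimes\Delta&\text{if }L\subset A\otimes\Gamma^*,&\quad\phi(v\otimes w)\,l=l(v)\otimes w,
\end{array}$$
where $A$ is a spinor module and $p_L$ is the projection onto $L$. The arrows at right vertices are symmetric, and $Q'$ has no other arrows. By \eqref{spin}, a pure vertex has at most one incoming and at most one outgoing arrow.

Colour the second and third exterior powers of $V$ and $W$ \emph{white}, and the other pure vertices \emph{black}. By \eqref{spin}, a product of two spinor modules over one ideal contains one white and at most two black vertices. In a tensor square, the white vertex is the exterior square and the black ones lie in the symmetric square. Put $T=T(\Gamma)\oplus T(\Delta)$; it consists of two white and two black vertices.

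\begin{lem}\label{mixedrel}
(a) A path of length two between pure vertices of different colours vanishes.

(b) A path of length two through a pure vertex $L\not\subset T$ vanishes. The four paths $R^*\to L\to R$ with $L\subset T$ are equal.
\end{lem}

\begin{proof}
The space $R_0$ is the sum of $\Gamma_{1/2}\otimes\Delta_{-1/2}$ and $\Gamma_{-1/2}\otimes\Delta_{1/2}$. Let $x=v\otimes w$ lie in the first summand and $y=v'\otimes w'$ in the second. Consider the eigenvalues of the two components of $h$. In degree one, $x$ maps right vertices to mixed ones and mixed ones to left ones, and it kills left ones. The element $y$ acts in the opposite direction.

(a) A path from $L$ to $L'$ is unique, so (P) is available. If both ends are left, then by \eqref{top} some $\phi(x)\phi(y)$ is non-zero on $L_1$, whereas $\phi(x)L_1=0$. So the composite is not symmetric. If $L$ is left and $L'$ is right, then the middle vertex is $\Gamma^*\boxtimes\Delta$, and $L\subset\Gamma^*\otimes\Gamma^*$, $L'\subset\Delta\otimes\Delta$. For arbitrary $v\otimes w$ and $v'\otimes w'$ in $R$, the composite sends $l$ to $l(v,v')\,p_{L'}(w\otimes w')$. This is skew-symmetric when the colours differ. The other cases are symmetric to these.

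(b) Let $\beta_L$ and $\alpha_L$ be the arrows into and out of $L$, and put $\theta_L=\alpha_L\beta_L$. Let $C$ be the tail of $\beta_L$. If $L\not\subset T$, then $C\neq R^*$, so all arrows from $C$ go to one side, say to the left, and $C=A\boxtimes\Delta^*$. Then $y$ kills $C_1\otimes X_C$, and hence so does $yx=xy$. For $\xi\in X_C$, the vectors $x(c\otimes\xi)$ with $c\in C_1$ span $\bigoplus_LL_1\otimes\beta_L\xi$, where $L$ runs over the pure summands of $\Gamma\otimes A$. Since every $y$ kills this space, \eqref{top} gives $\theta_L=0$.

Now let $C=R^*$, and take $a\otimes b\in C_1$. Regard $v\otimes a\in T(\Gamma)_1$ as a map $\Gamma_{-1/2}\to\Gamma_{1/2}$, and $w'\otimes b\in T(\Delta)_1$ as a map $\Delta_{-1/2}\to\Delta_{1/2}$. Then
\begin{align*}
yx(a\otimes b\otimes\xi)&=\sum_{L\subset T(\Gamma)}p_L(v\otimes a)(v')\otimes(w'\otimes b)(w)\otimes\theta_L\xi,\\
xy(a\otimes b\otimes\xi)&=\sum_{L'\subset T(\Delta)}(v\otimes a)(v')\otimes p_{L'}(w'\otimes b)(w)\otimes\theta_{L'}\xi.
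\end{align*}
Hence $\sum_Lp_L\otimes1\otimes\theta_L=\sum_{L'}1\otimes p_{L'}\otimes\theta_{L'}$ on $T(\Gamma)_1\otimes T(\Delta)_1\otimes X_C$. Restricting to $L_1\otimes L'_1\otimes X_C$, we get $\theta_L=\theta_{L'}$ for all $L\subset T(\Gamma)$ and $L'\subset T(\Delta)$.
\end{proof}

By (b) we may split every pure vertex outside $T$. Give each arrow the colour of its pure end. The arrows leaving $R^*$ and those entering $R$ are indexed by the summands of $T$. At any other mixed vertex, the outgoing arrows, and likewise the incoming ones, are indexed by the pure summands of at most one product of spinor modules. So a mixed vertex has at most two outgoing and at most two incoming arrows of each colour.

Whenever there are two, merge their pure ends. Thus we merge two sinks, two sources, or two vertices of $T$ of the same colour. In the last case we also change the sign of one outgoing arrow, so that the path through the merged vertex vanishes by (b). This gives (C2). Each mixed vertex now has at most one outgoing and one incoming arrow of each colour, so (a) gives (C1).

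\subsection{Direct sums}\label{sums}
Consider $Q(i,j)$. Write $s$ for the arrows coming from $R(i)$ and $t$ for those coming from $R(j)$. At most one $s$-arrow begins, and at most one ends, at each vertex. For pure $R(i)$ this follows from the decomposition of the products of spinor modules. For $R(i)=\Gamma\boxtimes\Delta$, the $s$-arrows change the first factor by $\Gamma^*\to\Delta$ or $\Delta^*\to\Gamma$.

Let $N\subset M$ be the $\g(i)$-submodule on which the $\g(i)$-component of $h$ has eigenvalues $\pm\half$. If $x\in R(i)_1$ and $y\in R(i)_{-1}$, then $x$ kills one eigenspace of $N$ and $y$ kills the other, so $xy=yx$ kills $N$. The tensor product of a highest and a lowest weight vector generates $R(i)\otimes R(i)$. Hence $R(i)R(i)N=0$, and all paths $ss$ vanish. Likewise all paths $tt$ vanish, which gives (C1). This completes the proof of Proposition \ref{clan}.

\subsection{Tameness}

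\begin{thm}\label{tame}
If $\g$ is admissible, then $J$ is tame.
\end{thm}

\begin{proof}
Take the datum of Proposition \ref{clan}. From any representation $Y$ of it we obtain a representation $X$ of $Q'$ by undoing the operations. From $X$ we obtain the space $\Phi(Y)=\bigoplus_LL_1\otimes X_L$, on which $x\in J$ operates through $[f,x]\in(\gs)_0\oplus R_0$. The functor $\Phi$ is additive, it takes one-parameter families to one-parameter families, and $\dim\Phi(Y)\geq\dim Y$.

Let $N$ be an indecomposable $J$-module of dimension $d$. By Lemma \ref{jor}(b) and Proposition \ref{clan}, $N\simeq\Phi(Y)$ for some $Y$, which must be indecomposable of dimension at most $d$. All paths of length $d$ vanish on the nilpotent representation $X$. So $Y$ is a module over the algebra $\mathcal C_d$ of the Appendix, which is tame by Theorem \ref{CB}. Thus all such $N$ occur in the images under $\Phi$ of finitely many one-parameter families. Being a $J$-module is a closed condition on the parameter. Hence each image either is a family of $J$-modules or contains only finitely many of them.
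\end{proof}

\section{Algebras with non-abelian radical}

\begin{thm}\label{wild}
If $J$ is tame, then $\rr^2=0$.
\end{thm}

\begin{proof}
By Proposition \ref{list}, $\g/\rr^2=\bigoplus_i\g(i)$ is admissible. Suppose $\rr^2\neq0$. Since $\rr$ is nilpotent, $\Lambda^2R/K=\rr^2/\rr^3$ has a simple summand $S$, and $S$ is short. For $i\neq j$, a non-zero product $R(i)\boxtimes R(j)$ is simple and not short. So $\Lambda^2R(i)\simeq S\oplus K'$ for some $i$ and some module $K'$.

We take $M^0,M^1,M^2$ to be modules over the Levi factor of $\g(i)$. Every other summand $\Lambda^2R(j)$ or $R(j)\boxtimes R(l)$ of $\Lambda^2R$ has no invariants under the Levi factor of some $\g(j)$ with $j\neq i$. Therefore replacing $R$ and $K$ by $R(i)$ and $K'$ gives an upper bound for $\chi$. In each case of List A we contradict Proposition \ref{tits}.

(1) Let $R(i)=V$. Then $K'=0$. For a simple summand $L$ of $\Lambda^4V$,
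$$\chi(V\oplus\Lambda^3V,\ 2\Lambda^2V\oplus L,\ V\oplus\Lambda^3V)\leq(2+5+2)-5-5=-1.$$

(2) Let $R(i)$ be the traceless part of $S^2\Gamma$, where $n=8$. Let $\varepsilon_1,\varepsilon_2$ be the two highest weights of $\Gamma$. Then $\Lambda^2R(i)$, of dimension $595$, is the sum of the adjoint module and the $567$-dimensional simple module of highest weight $3\varepsilon_1+\varepsilon_2$. The latter is not short, so it is $K'$. The weight $3\varepsilon_1+\varepsilon_2$ has multiplicity $4$ in $\Gamma^{\otimes4}$, and it occurs in the summand of highest weight $4\varepsilon_1$. For $T=T(\Gamma)\subset\Gamma^{\otimes2}$ it follows that $\langle K'\otimes T,T\rangle\leq\langle K',\Gamma^{\otimes4}\rangle\leq3$. By \eqref{eight},
$$\chi(T,2T,T)\leq(2+8+2)-8-8+3=-1.$$

(3) Let $R(i)=\Gamma\boxtimes\Delta$, so that $\Lambda^2R(i)=(S^2\Gamma\boxtimes\Lambda^2\Delta)\oplus(\Lambda^2\Gamma\boxtimes S^2\Delta)$. A short simple summand must be trivial over one of the two ideals. By \eqref{spin}, after interchanging the ideals if necessary, we have $\dim V=8$ and $S=\Lambda^2\Delta$. Then $K'$ has no $\so(V)$-invariants, and its $\Lambda^2\Gamma$-isotypic part is $\Lambda^2\Gamma\boxtimes S^2\Delta$. Let $L$ be a non-trivial simple summand of $S^2\Delta^*$, and put
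$$M^0=2\Lambda^2\Delta^*\oplus L,\qquad M^1=4(\Gamma\boxtimes\Delta^*),\qquad M^2=2T(\Delta)\oplus\Lambda^2\Gamma.$$
We have $\langle R(i)\otimes M^0,M^1\rangle=4\cdot3$ and $\langle R(i)\otimes M^1,M^2\rangle=4\cdot5$, while $\langle K'\otimes M^0,M^2\rangle=\langle S^2\Delta\otimes M^0,\kk\rangle=1$. Hence
$$\chi(M^0,M^1,M^2)\leq(5+16+9)-12-20+1=-1.\qedhere$$
\end{proof}

\section{The classification theorem}

\begin{thm}[Kashuba--Serganova]\label{main}
Let $J$ be a unital Jordan algebra such that $J/\rad J$ is a direct sum of algebras $J(E,q)$ with $q$ non-degenerate and $\dim E\geq4$. Then $J$ is tame if and only if $Lie(J)$ is a direct sum of algebras from {\bf List A} and simple orthogonal algebras.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{list} and Theorem \ref{wild}. It is sufficient by Theorem \ref{tame}.
\end{proof}

\section{Appendix: Graded modules and clannish algebras}

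\begin{thm}[{\cite[Theorems 3.2 and 4.1]{GG}}]\label{graded}
Let $A$ be a finite-dimensional $\mathbb Z$-graded algebra. An indecomposable graded $A$-module remains indecomposable when the grading is forgotten. Two indecomposable graded modules that are isomorphic as ungraded modules differ by a shift of the grading.
\end{thm}

This applies to any finite set of graded $\g/\rr^3$-modules: take for $A$ the quotient of $U(\g/\rr^3)$ by their common annihilator.

Consider a finite quiver in which some loops are called special and all other arrows are called ordinary. Let $Z$ be a set of paths of length at least two, none of which begins or ends with a special loop or contains the square of one. Suppose that at most two arrows begin, and at most two end, at each vertex. Suppose also that for each ordinary arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha$ a path not in $Z$, and at most one arrow $\beta$ with $\alpha\beta$ a path not in $Z$. The quotient of the path algebra by $Z$ and by the relations $\epsilon^2=1$ for the special loops $\epsilon$ is a \emph{clannish algebra}; see \cite[\S2.5]{CB} or \cite{BC}.

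\begin{thm}[{\cite[\S2.5 and Theorem 3.8]{CB}}]\label{CB}
A finite-dimensional clannish algebra is tame, where finite type counts as tame.
\end{thm}

Given a clannish datum, attach a special loop to each special vertex. Its two eigenspaces record the decomposition at that vertex. By (C1) and (C2) we obtain a clannish algebra whose modules are the representations of the datum. For $d\geq1$, let $\mathcal C_d$ be its quotient by all paths containing more than $d$ ordinary arrows. It suffices to impose this for the paths that begin and end with ordinary arrows and contain no square of a special loop. Hence $\mathcal C_d$ is a finite-dimensional clannish algebra.

\begin{thebibliography}{99}

\bibitem{BC} R. Bennett-Tennenhaus, W. Crawley-Boevey, \emph{Semilinear clannish algebras}, arXiv:2204.12138.

\bibitem{Bru} T. Br\"ustle, \emph{Tame tree algebras}, J. Reine Angew. Math. 567 (2004), 51--98.

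\bibitem{CB} W. Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. (2) 40 (1989), 9--30.

\bibitem{DS} P. Dowbor, A. Skowro\'nski, \emph{On Galois coverings of tame algebras}, Arch. Math. 44 (1985), 522--529.

\bibitem{Drozd} Yu. A. Drozd, \emph{Tame and wild matrix problems}, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem{GP} Ch. Geiss, J. A. de la Pe\~na, \emph{Auslander-Reiten components for clans}, Bol. Soc. Mat. Mexicana (3) 5 (1999), 307--326.

\bibitem{GG} R. Gordon, E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem{Han} Y. Han, \emph{Wild two-point algebras}, J. Algebra 247 (2002), 57--77.

\bibitem{Jac} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, AMS Colloq. Publ. 39, 1968.

\bibitem{Kantor} I. L. Kantor, \emph{Classification of irreducible transitive differential groups}, Dokl. Akad. Nauk SSSR 158 (1964), 1271--1274.

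\bibitem{KOSh} I. Kashuba, S. Ovsienko, I. Shestakov, \emph{Representation type of Jordan algebras}, Adv. Math. 226 (2011), 385--418.

\bibitem{KS} I. Kashuba, V. Serganova, \emph{On the Tits-Kantor-Koecher construction of unital Jordan bimodules}, J. Algebra 481 (2017), 420--463. Numbering refers to arXiv:1502.07407.

\bibitem{KS2} I. Kashuba, V. Serganova, \emph{Special modules over Jordan algebras}, arXiv:2509.23070.

\bibitem{Koecher} M. Koecher, \emph{Imbedding of Jordan algebras into Lie algebras I}, Amer. J. Math. 89 (1967), 787--816.

\bibitem{MV} R. Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem{OV} A. L. Onishchik, E. B. Vinberg, \emph{Lie Groups and Algebraic Groups}, Springer, 1990.

\bibitem{dlP} J. A. de la Pe\~na, \emph{On the dimension of the module-varieties of tame and wild algebras}, Comm. Algebra 19 (1991), 1795--1807.

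\bibitem{Tits} J. Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. 24 (1962), 530--535.

\end{thebibliography}

\end{document}
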